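# Gluing and switching: a short proof of clustering and analyticity for inhomogeneous one-dimensional jellium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Ducatez's theorems on decay of correlations and analyticity of the free energy for one-dimensional jellium with an inhomogeneous background. One argument covers both the classical and the quantum model. It also removes the assumption, made in the quantum case, that the charges and the background are almost constant.

## 1. The result

Fix $0<q\le Q$ and $0<m\le M$. Consider $N$ particles with charges $-q_i$, where $q_i\in[q,Q]$, in a measurable background $\rho:[-L,L]\to[m,M]$ with $\int\rho=\sum q_i$. On $\Omega=\{-L<x_1<\dots<x_N<L\}$ the energy is
$$E(x)=-\frac12\iint\rho(y)\rho(y')|y-y'|\,dy\,dy'-\frac12\sum_{i,j}q_iq_j|x_i-x_j|+\sum_iq_i\int\rho(y)|x_i-y|\,dy .$$

The *classical* weight is $w(x)=e^{-\beta E(x)}$. The *quantum* (fermionic) weight is $w(x)=e^{-\beta H}(x,x)$, where $H=-\frac12\Delta+E$ with Dirichlet conditions on $\Omega$. In both cases put
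$$\mathcal Z_N=\int_\Omega w,\qquad f_N(\beta)=-\frac1{\beta N}\log\mathcal Z_N .$$
Let $\rho_I$ be the density of $(x_i)_{i\in I}$ under $w/\mathcal Z_N$. The truncated marginals are defined recursively by $\rho_I=\sum_\pi\prod_{J\in\pi}\rho_J^T$, where $\pi$ runs over the partitions of $I$.

**Theorem.** *Let $\beta_0>0$. In both models there are constants $\kappa\in(0,1)$ and $\tau,C,C_2,C_3,\ldots>0$, depending only on $\beta_0,q,Q,m,M$, with the following properties.*

**(a)** *Let $I=\{i_1<\dots<i_k\}$ with $k\ge2$. Let $d$ and $D$ be the smallest and the largest of the numbers $i_{l+1}-i_l-1$. At $\beta=\beta_0$,*
$$\Big\|\rho_I-\prod_{i\in I}\rho_{\{i\}}\Big\|_\infty\le C_k\kappa^d,\qquad \|\rho_I^T\|_\infty\le C_k\kappa^D .$$

**(b)** *The function $f_N$ extends holomorphically to $|\beta-\beta_0|<\tau$, where $|f_N|\le C$. Consequently,*
$$|f_N^{(k)}(\beta)|\le C\,k!\,(2/\tau)^k\qquad(k\ge0,\ |\beta-\beta_0|\le\tau/2),$$
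*and every pointwise subsequential limit of $f_N$ on an interval of $(0,\infty)$ is real analytic.*

### Previous results

For a constant background, the classical model was studied by Baxter [1] and Kunz [2]. Kunz obtained analyticity and clustering from a transfer operator. The quantum model was treated by Brascamp and Lieb [3] at low density, and by Jansen and Jung [4] at all densities using the Krein–Rutman theorem.

For inhomogeneous backgrounds, the best results and the only proof I know are those of Ducatez [5]; I have not been able to search the later literature. His main theorems, in Section 2 of [5], give (a), the derivative bounds and the analyticity of limits. In the quantum case they require $q_i$ and $\rho$ to be sufficiently close to constants. His proof uses the Birkhoff–Hopf theorem, rank-one approximations obtained from Hahn–Banach, an invariant cone defined by six families of conditions, and norms adapted to the Hilbert metric. The quantum case needs a second cone and a perturbation argument.

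### What is new

The Theorem contains all six theorems of [5, Section 2], and its quantum part needs no smallness assumption. The proof uses no cones or transfer operators. It consists of three short lemmas:

1. Gluing two ordered systems costs a bounded factor.
2. Two independent copies can exchange their tails, except with exponentially small probability.
3. The resulting inequality between partition functions at real $\beta$ excludes nearby complex zeros.

No result of [5] is used. Its abstract theorems on cones become unnecessary and are not reproved. Nor do I discuss the separate question of when $f_N$ converges.

Several ingredients adapt familiar ideas. The reduction in Section 2 is standard [1, 2, 4]. Lemma 1 is a Peierls-type comparison. Exchanging parts of two copies goes back to Karlin–McGregor [6] and van den Berg [7]. Lemma 3 is in the spirit of Dobrushin–Shlosman [8] and uses Lindelöf's rotation trick for the maximum principle.

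## 2. Reduction to ordered independent paths

Throughout, constants are uniform in $N$, in the charges and background, and in real $\beta\in[\beta_0/2,3\beta_0/2]$. The value of $C$ may change from line to line.

Define $a_i$ by $\int_{-L}^{a_i}\rho=\sum_{j<i}q_j+q_i/2$, and put $\delta=q/(3M)$. Then
$$a_{i+1}-a_i\ge3\delta,\qquad [a_1-\delta,a_N+\delta]\subset(-L,L).$$
On $\Omega$, neutrality gives $\partial_iE=2q_i\int_{a_i}^{x_i}\rho$. Hence
$$E(x)=E(a)+\sum_iV_i(x_i),\qquad qm(s-a_i)^2\le V_i(s)\le QM(s-a_i)^2 .$$
Neutrality also gives $E(a)=\int_{-L}^L\big(\int_{-L}^s\rho-\sum_{a_i\le s}q_i\big)^2ds$. The integrand is at most $Q^2/4$ and $2L\le NQ/m$, so $0\le E(a)\le CN$.

We work with continuous paths $\gamma:[0,1]\to\mathbb R$ and the supremum norm. Real numbers are identified with constant paths, and $\gamma<\gamma'$ means $\gamma(t)<\gamma'(t)$ for all $t$.

* In the classical case, put $B=0$ and $\omega=1$.
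* In the quantum case, let $B$ be $\sqrt\beta$ times a standard Brownian bridge, and put $\omega=(2\pi\beta)^{-1/2}$.

Define measures on paths by
$$\mu_i(A)=\omega\int_{\mathbb R}dx\;\mathbb E\Big[\mathbf 1_{\{\gamma\in A,\ -L<\gamma<L\}}\,e^{-\beta\int_0^1V_i(\gamma(t))dt}\Big],\qquad \gamma=x+B .$$
Let $\nu_i$ be $\mu_i$ normalized to mass one, and put
$$Y_{i,j}(\beta)=(\mu_i\otimes\dots\otimes\mu_j)(\gamma_i<\dots<\gamma_j).$$

We use the Feynman–Kac formula [9] in the following form. Let $V$ be bounded and continuous on a bounded convex domain $U\subset\mathbb R^n$. The heat kernel of the Dirichlet operator $-\frac12\Delta+V$ at time $\beta$ has diagonal
$$(2\pi\beta)^{-n/2}\,\mathbb E\big[\mathbf 1_{\{\gamma\subset U\}}e^{-\beta\int_0^1V(\gamma(t))dt}\big],$$
where $\gamma$ is $x$ plus $\sqrt\beta$ times a standard $n$-dimensional bridge. The integral of this diagonal is $\sum_\lambda e^{-\beta\lambda}$, summed over the eigenvalues.

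Apply this with $U=\{-L<x_i<\dots<x_j<L\}$ and $V=\sum_{l=i}^jV_l(x_l)$. We obtain two facts, both of which are immediate in the classical case.

* We have $\mathcal Z_N=e^{-\beta E(a)}Y_{1,N}$. The positions are distributed as $(\gamma_i(0))_i$, where independent paths $\gamma_i\sim\nu_i$ are conditioned on $\gamma_1<\dots<\gamma_N$.
* Each $Y_{i,j}(\beta)$ is the Laplace transform of a positive measure.

We need only crude one-particle bounds. Let $r\ge0$ be an integer. If $y\in[a_1,a_N]$ and $|y-a_i|\le r\delta$, restricting to $|x-y|<\delta/2$ gives
$$\mu_i(\|\gamma-y\|<\delta)\ge\omega\,\delta\;\mathbb P(\|B\|<\delta/2)\,e^{-\beta QM(r+1)^2\delta^2}>0 .$$
Jensen's inequality and the substitution $s=x-a_i+\int_0^1B$ give
$$\mu_i(\|\gamma-a_i\|\ge r\delta)\le\omega\int_{\mathbb R}e^{-\beta qms^2}\,\mathbb P\big(|s|+2\|B\|\ge r\delta\big)\,ds,$$
which tends to $0$ as $r\to\infty$.

Taking $r=0$ shows that the mass of $\mu_i$ lies in $[1/C,C]$. Since $V_i\ge0$, the density of $\gamma(0)$ under $\nu_i$ is therefore at most $C$. Moreover, there are constants $p_0\ge p_1\ge\dots>0$ and $\varepsilon_r\to0$ such that
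$$\nu_i(\|\gamma-y\|<\delta)\ge p_r\quad\text{if }y\in[a_1,a_N],\ |y-a_i|\le r\delta,\tag{P}$$
$$\nu_i(\|\gamma-a_i\|\ge r\delta)\le\varepsilon_r.\tag{T}$$

## 3. Gluing and switching

This section uses only (P), (T) and $a_{i+1}-a_i\ge3\delta$. These assumptions are preserved by reflecting the line and reversing the labels, so every estimate has a mirror image.

Let $\gamma_l\sim\nu_l$ be independent. For an integer interval $\Lambda=[i,j]$, and for $\xi,\eta$ paths or $\pm\infty$, put
$$Z_\Lambda(\xi,\eta)=Z_{i,j}(\xi,\eta)=\mathbb P(\xi<\gamma_i<\dots<\gamma_j<\eta),\qquad Z_\Lambda=Z_\Lambda(-\infty,\infty).$$
Set $Z_\emptyset(\xi,\eta)=\mathbf 1_{\{\xi<\eta\}}$. Let $P_\Lambda$ be the law of $(\gamma_l)_{l\in\Lambda}$ conditioned to be ordered.

Confining each $\gamma_l$ within distance $\delta$ of $a_l$ gives
$$Z_{i,j}(-\infty,a_j+\delta)\ge p_0^{\,j-i+1}.\tag{1}$$
Similarly, if $j=u+r+t$ with $r\ge1$ and $t\ge0$, then
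$$Z_{u+1,j}(a_u+r\delta,\ a_j+\delta)\ge p_r^{\,r}p_0^{\,t}.\tag{2}$$
To see this, put $y_l=a_l+(u+r-l)_+\delta$. These points increase from $y_u=a_u+r\delta$ to $y_j=a_j$ in steps of at least $2\delta$. It suffices to require $\|\gamma_l-y_l\|<\delta$ for $u<l\le j$ and apply (P).

The point of (2) is that the rate $p_0$ does not depend on $r$.

**Lemma 1 (gluing).** *There is $c\in(0,1]$ such that, for adjacent intervals,*
$$Z_{i,k}\ge c\,Z_{i,j}Z_{j+1,k}.\tag{3}$$
*Moreover, for $I\subset\Lambda$ and measurable sets of paths $A_l$,*
$$P_\Lambda(\gamma_l\in A_l\text{ for all }l\in I)\le\prod_{l\in I}c^{-2}\nu_l(A_l).\tag{4}$$

*Proof.* Fix $r\ge1$ with $\varepsilon_r\le p_0/2$, and let $W=Z_{i,j}(-\infty,a_j+\delta)$. Scan the indices $u=j-r,\,j-r-1,\dots,i$ until one satisfies $\gamma_u<a_u+r\delta$. (The list is empty if $j-r<i$.) Let $t$ be the number of failures. We split the probability $Z_{i,j}$ according to $t$.

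* Suppose the scan succeeds at $u=j-r-t$. By (T) and independence, the contribution is at most $Z_{i,u}(-\infty,a_u+r\delta)\,\varepsilon_r^t$. By (2), $W\ge Z_{i,u}(-\infty,a_u+r\delta)\,p_r^rp_0^t$.
* Suppose it never succeeds, so that $t=(j-r-i+1)_+$. The contribution is at most $\varepsilon_r^t$. By (1), $W\ge p_r^rp_0^t$.

Each value of $t$ thus contributes at most $2^{-t}p_r^{-r}W$. Summing gives $W\ge\frac12p_r^rZ_{i,j}$. Together with its mirror image, this yields
$$Z_{i,k}\ge Z_{i,j}(-\infty,a_j+\delta)\,Z_{j+1,k}(a_{j+1}-\delta,\infty)\ge\tfrac14p_r^{2r}Z_{i,j}Z_{j+1,k},$$
which is (3).

For (4), cut $\Lambda$ on both sides of each $l\in I$, making at most $2|I|$ cuts. In the numerator of the conditional probability, drop the order constraints across the cuts. In the denominator, apply (3) at each cut and use $Z_{l,l}=1$. The factors from the remaining pieces cancel. ∎

**Lemma 2 (switching).** *There is $\kappa\in(0,1)$ such that, for all $\Lambda$ and $\xi,\xi',\eta,\eta'$,*
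$$\big|Z_\Lambda(\xi,\eta)Z_\Lambda(\xi',\eta')-Z_\Lambda(\xi,\eta')Z_\Lambda(\xi',\eta)\big|\le2\kappa^{|\Lambda|}Z_\Lambda^2.\tag{5}$$

*Proof.* The empty case is trivial. Let $\Lambda=[i,j]$, and let $\gamma,\gamma'$ be independent samples of $P_\Lambda$. Call $l\in[i,j-1]$ a *common cut* if
$$\gamma_l,\gamma'_l<a_l+\delta<\gamma_{l+1},\gamma'_{l+1}.$$
On the event that the first common cut is $l$, exchange $\gamma_k$ and $\gamma_k'$ for all $k>l$. This preserves the underlying product measure, the ordering of both copies, and the set of common cuts. It is therefore a measure-preserving involution of the event that a common cut exists. It interchanges the roles of $\eta$ and $\eta'$ in the event
$$\{\xi<\gamma_i,\ \gamma_j<\eta,\ \xi'<\gamma_i',\ \gamma_j'<\eta'\}.$$
Hence the left side of (5) is at most $Z_\Lambda^2\,\mathbb P(\text{no common cut})$.

Now choose $r\ge1$ with $4c^{-2}\varepsilon_r\le\frac12$. Place in $\Lambda$ a family of $n'=\lfloor|\Lambda|/(2r+2)\rfloor$ disjoint blocks of the form $[l-r,l+r+1]$. Call a block *bad* if, at one of its two end sites $k$, the path $\gamma_k$ or $\gamma'_k$ is at distance at least $r\delta$ from $a_k$. By (4) and a union bound, any $s$ given blocks are all bad with probability at most $(4c^{-2}\varepsilon_r)^s\le2^{-s}$.

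Condition on all paths except those at the interior sites of the blocks. The interiors, for the different blocks and copies, are then independent. Each has the product law conditioned to be ordered between its two end paths.

In a block that is not bad, apply (2) with $t=0$ to the sites $l-r+1,\dots,l$, and its mirror image to $l+1,\dots,l+r$. Since the conditioning events have probability at most one, $l$ is a common cut with conditional probability at least $\alpha=p_r^{4r}$. Therefore
$$\mathbb P(\text{no common cut})\le\mathbb E\prod_{\text{blocks}}\big(1-\alpha+\alpha\mathbf 1_{\rm bad}\big)\le(1-\alpha/2)^{n'},$$
where the last step follows by expanding the product. Take $\kappa=(1-\alpha/2)^{1/(2r+2)}$. ∎

## 4. Decay of correlations: proof of (a)

Split $I=I_-\cup I_+$ with $u=\max I_-<v=\min I_+$. Choose intervals $J_l\subset\mathbb R$, and let $F_\pm$ be the indicator that $\gamma_l(0)\in J_l$ for all $l\in I_\pm$. Write
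$$K(\xi,\eta)=Z_{u+1,v-1}(\xi,\eta),\qquad \lambda=Z_{1,u}Z_{v,N}/Z_{1,N}.$$

Under $P_{1,N}$, the paths with labels in $[1,u]\cup[v,N]$ have density $\lambda K(\gamma_u,\gamma_v)$ with respect to $P_{1,u}\otimes P_{v,N}$. Let $\gamma,\gamma'$ be independent samples of this product law. Their four halves are independent, so
$$\operatorname{Cov}_{P_{1,N}}(F_-,F_+)=\lambda^2\,\mathbb E\Big[F_-(\gamma)F_+(\gamma)\big(K(\gamma_u,\gamma_v)K(\gamma'_u,\gamma'_v)-K(\gamma_u,\gamma'_v)K(\gamma'_u,\gamma_v)\big)\Big].$$
By (3), $\lambda Z_{u+1,v-1}\le c^{-2}$. Thus (5) and (4) give
$$|\operatorname{Cov}_{P_{1,N}}(F_-,F_+)|\le2c^{-4}\kappa^{v-u-1}\prod_{l\in I}c^{-2}\nu_l\big(\gamma(0)\in J_l\big).$$
Recall that $\nu_l(\gamma(0)\in J_l)\le C|J_l|$. Lebesgue differentiation, applied to (4) and to the last bound, yields
$$\|\rho_I\|_\infty\le C^{|I|},\qquad\|\rho_I-\rho_{I_-}\rho_{I_+}\|_\infty\le C^{|I|}\kappa^{v-u-1}.\tag{6}$$
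Splitting off one index at a time proves the first inequality of (a).

For the second, split $I$ at its largest gap. For $J\subset I$ put $\hat\rho_J=\rho_{J\cap I_-}\rho_{J\cap I_+}$, with $\rho_\emptyset=1$. By the defining recursion, $\rho_I^T$ is a polynomial in $(\rho_J)_{J\subset I}$ that depends only on $k$.

This polynomial vanishes at $(\hat\rho_J)$. Indeed, the recursion for $\hat\rho$ is solved by taking $\hat\rho_J^T=\rho_J^T$ when $J\subset I_-$ or $J\subset I_+$, and $\hat\rho_J^T=0$ otherwise. By (6), both families are bounded by $C^k$, and they differ by at most $C^k\kappa^D$. Polynomials are Lipschitz on bounded sets, so $\|\rho_I^T\|_\infty\le C_k\kappa^D$. ∎

## 5. Analyticity: proof of (b)

For a family $Y_\Lambda=Y_{i,j}$ indexed by the subintervals of $[1,N]$, with $Y_\emptyset=1$, define
$$R_{i,i}=Y_{i,i},\qquad R_{i,j}=\frac{Y_{i,j}\,Y_{i+1,j-1}}{Y_{i,j-1}\,Y_{i+1,j}}\quad(i<j).$$
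Wherever the $Y$'s are nonzero, telescoping gives $Y_{i,j}/Y_{i,j-1}=\prod_{l=i}^jR_{l,j}$. Hence
$$Y_\Lambda=\prod_{\Lambda'\subset\Lambda}R_{\Lambda'},\tag{7}$$
where the product runs over nonempty subintervals.

Our partition functions satisfy, for real $\beta\in[\beta_0/2,3\beta_0/2]$ and $n=|\Lambda|$,
$$C^{-n}\le Y_\Lambda\le C^n,\qquad\text{and}\qquad |R_\Lambda-1|\le C\kappa^n\ \text{ if }n\ge2.\tag{8}$$
Indeed, $Y_\Lambda$ is $Z_\Lambda\in[p_0^n,1]$ times the masses of the $\mu_l$, which gives the first bound. These masses cancel in $R_\Lambda$ when $n\ge2$. Apply (5) to $[i+1,j-1]$ with $\xi'=-\infty$ and $\eta'=\infty$, and integrate against $\nu_i(d\xi)\nu_j(d\eta)$. Using (3), we get
$$|Z_{i,j}Z_{i+1,j-1}-Z_{i,j-1}Z_{i+1,j}|\le2\kappa^{n-2}Z_{i+1,j-1}^2\le2c^{-2}\kappa^{n-2}Z_{i,j-1}Z_{i+1,j},$$
which is the second bound.

The next lemma concerns only scalar functions. In particular, we never differentiate the path measures in $\beta$.

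**Lemma 3 (no complex zeros).** *Let the $Y_\Lambda(z)$ be Laplace transforms of positive measures on $\mathbb R$, satisfying (8) on a real interval $[z_0-h,z_0+h]$. There are $\tau\in(0,h/2)$ and $\theta>0$, depending only on $h,C,\kappa$, such that on the disc $|z-z_0|<\tau$,*
$$Y_\Lambda(z)=Y_\Lambda(z_0)\,e^{\ell_\Lambda(z)},$$
*where $\ell_\Lambda$ is holomorphic, $\ell_\Lambda(z_0)=0$ and $|\ell_\Lambda|\le\theta|\Lambda|$.*

*Proof.* Define $\theta$ by $\kappa=e^{-20\theta}$. Put $y_\Lambda=Y_\Lambda/Y_\Lambda(z_0)$, which is holomorphic for $|\operatorname{Re}z-z_0|<h$. On the real interval, $\log y_\Lambda$ is convex, vanishes at $z_0$, and is at most $2n\log C$. For sufficiently small $\tau$ it follows that
$$|y_\Lambda(z)|\le y_\Lambda(\operatorname{Re}z)\le C^{4n\tau/h}\le e^{\theta n}\qquad\text{if }|\operatorname{Re}z-z_0|\le2\tau.\tag{9}$$

*Step 1: leaving the real axis.* For $\Lambda=[i,j]$ with $n\ge2$, consider the holomorphic function
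$$g=R_\Lambda(z_0)\,y_{i,j}\,y_{i+1,j-1}-y_{i,j-1}\,y_{i+1,j}.$$
It equals $(R_\Lambda-1)\,y_{i,j-1}\,y_{i+1,j}$ wherever $R_\Lambda$ is defined. Put $G=(C+2)e^{2\theta n}$. By (8) and (9), $|g|\le G$ in the strip of (9), and $|g|\le G\kappa^n$ at its real points.

Let $z$ be nonreal with $|z-z_0|<\tau$. The square centred at $z$ with one side on the real axis lies in the strip. On this square consider
$$\zeta\longmapsto\prod_{k=0}^3g\big(z+\mathrm i^k(\zeta-z)\big).$$
At every boundary point, one of the four arguments is real. The maximum principle gives $|g(z)|^4\le G^4\kappa^n$. Thus, throughout the disc,
$$|g|\le(C+2)e^{-3\theta n}.\tag{10}$$

*Step 2: induction on the length.* Put $b_n=4(C+2)e^{-\theta n}$ for $n>n_0$, with $n_0\ge1$ so large that $\sum_{n>n_0}b_n\le\frac12\min(\theta,1)$. Put $b_n=\theta/(2n_0)$ for $1\le n\le n_0$. Then $\sum b_n\le\theta$.

We claim that, on the disc, $Y_\Lambda\ne0$ and $R_\Lambda/R_\Lambda(z_0)$ has a holomorphic logarithm $\phi_\Lambda$ with
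$$\phi_\Lambda(z_0)=0,\qquad|\phi_\Lambda|\le b_{|\Lambda|}.$$
The claim for all subintervals of $\Lambda$ implies the lemma for $\Lambda$. Indeed, by (7) we may take $\ell_\Lambda=\sum_{\Lambda'\subset\Lambda}\phi_{\Lambda'}$, and there are at most $|\Lambda|$ subintervals of each length.

By (9) and Cauchy's estimate, $y_\Lambda(z)\to1$ as $z\to z_0$, uniformly over $|\Lambda|\le n_0$. After decreasing $\tau$ once, the claim therefore holds for these intervals.

Let $n=|\Lambda|>n_0$, and assume the claim for shorter intervals. Then $|y_{i,j-1}y_{i+1,j}|\ge e^{-2\theta n}$. So $R_\Lambda$ is holomorphic on the disc, and (10) gives
$$|R_\Lambda-1|\le(C+2)e^{-\theta n}=b_n/4\le\tfrac12 .$$
In particular $Y_\Lambda\neq0$, and the principal logarithm satisfies $|\log R_\Lambda|\le b_n/2$. The choice $\phi_\Lambda=\log R_\Lambda-\log R_\Lambda(z_0)$ completes the induction. ∎

Apply Lemma 3 with $z_0=\beta_0$ and $h=\beta_0/2$. The formula
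$$f_N(\beta)=\frac{E(a)}N-\frac{\log Y_{1,N}(\beta_0)+\ell_{1,N}(\beta)}{\beta N}$$
extends $f_N$ holomorphically to $|\beta-\beta_0|<\tau$, with a bound independent of $N$. Cauchy's estimates give the derivative bounds. By Montel's theorem, any pointwise subsequential limit on a real interval agrees, inside this disc, with a holomorphic function. Since $\beta_0$ is arbitrary, this proves (b) and completes the proof of the Theorem. ∎

## 6. Supplement: the central limit theorem

Ducatez also derives a central limit theorem, stated under abstract hypotheses on transfer operators. Lemma 3 gives a concrete version for both jellium models.

**Corollary.** *Let $h_i$ be real functions of a path with $\int e^{|h_i|}d\nu_i\le A$, for example uniformly bounded functions of the position $\gamma(0)$. Suppose $S=\sum_ih_i(\gamma_i)$ has variance $s^2>0$ under $P_{1,N}$. Then*
$$\sup_x\Big|P_{1,N}\Big(\frac{S-\mathbb ES}{s}\le x\Big)-\Phi(x)\Big|\le\frac{CN}{s^3},$$
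*where $\Phi$ is the standard normal distribution function and $C$ also depends on $A$. The error is $O(N^{-1/2})$ when $s^2/N$ is bounded below.*

*Proof.* For real $|z|\le\frac12$ and any measurable set $U$, Cauchy–Schwarz gives
$$\nu_i(U)^2/A\le\int_Ue^{zh_i}d\nu_i\le\sqrt{A\,\nu_i(U)} .$$
So the measures $e^{zh_i}\nu_i$ have masses bounded above and below, and their normalizations satisfy (P) and (T) uniformly. Their partition functions are Laplace transforms in $z$ and satisfy (8), by the same proof. By Lemma 3, $\log\mathbb Ee^{zS}$ is holomorphic and $O(N)$ on a fixed disc about $0$.

Cauchy's estimates give $s^2\le CN$ and a third-order Taylor remainder $O(N|z|^3)$ on the disc of half the radius. Let $\chi$ be the characteristic function of $(S-\mathbb ES)/s$, and put $\lambda=C'N/s^3$ and $T=1/(4\lambda)$. For $C'$ large, $T/s$ is smaller than that half radius, and for $|t|\le T$,
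$$|\log\chi(t)+t^2/2|\le\lambda|t|^3,\qquad\text{hence}\qquad|\chi(t)-e^{-t^2/2}|\le\lambda|t|^3e^{-t^2/4}.$$
Esseen's inequality [10, XVI.3] bounds the supremum in the statement by
$$\frac1\pi\int_{-T}^T\frac{|\chi(t)-e^{-t^2/2}|}{|t|}\,dt+\frac{24}{\pi\sqrt{2\pi}\,T}\le C\lambda .\qquad∎$$

## References

1. R. J. Baxter, *Statistical mechanics of a one-dimensional Coulomb system with a uniform charge background*, Proc. Cambridge Philos. Soc. 59 (1963).
2. H. Kunz, *The one-dimensional classical electron gas*, Ann. Phys. 85 (1974).
3. H. J. Brascamp and E. H. Lieb, *Some inequalities for Gaussian measures and the long-range order of the one-dimensional plasma* (1975); reprinted in *Inequalities*, Springer, 2002.
4. S. Jansen and P. Jung, *Wigner crystallization in the quantum 1D jellium at all densities*, Comm. Math. Phys. 331 (2014).
5. R. Ducatez, *Analysis of the one dimensional inhomogeneous Jellium model with the Birkhoff-Hopf Theorem*, arXiv, June 2018.
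6. S. Karlin and J. McGregor, *Coincidence probabilities*, Pacific J. Math. 9 (1959).
7. J. van den Berg, *A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet*, Comm. Math. Phys. 152 (1993).
8. R. L. Dobrushin and S. B. Shlosman, *Completely analytical interactions: constructive description*, J. Stat. Phys. 46 (1987).
9. B. Simon, *Functional Integration and Quantum Physics*, Academic Press, 1979.
10. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
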